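\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title[Untouchable points by diagonalization]{A diagonal argument gives
discretely untouchable points in $\kappa$-bounded spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juh\'asz and Shelah used strong colorings to construct, for each
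infinite cardinal $\kappa$, a $\kappa$-bounded regular space with a
non-isolated point at which no discrete set accumulates. We prove their
theorem by one diagonalization in a product of regular cardinals, with
no coloring at all. A second, independent argument recovers their bound
on the weight without quoting a coloring theorem: an example can be
found as a dense subspace of $2^\lambda$ for $\lambda=(2^\kappa)^{++}$.
\end{abstract}

\maketitle

\section{Introduction}

A point $p$ of a space $X$ is \emph{discretely untouchable} if it is not
in the closure of any discrete subset of $X\setminus\{p\}$. In a compact
Hausdorff space only the isolated points have this property. Juh\'asz
and Szentmikl\'ossy asked whether weaker forms of compactness are enough
for the same conclusion. Juh\'asz and Shelah \cite{JS} showed that it
fails even in \emph{$\kappa$-bounded} spaces, those in which all sets of
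size at most $\kappa$ have compact closure.

\begin{theorem}[Juh\'asz and Shelah]\label{tm:JS}
For every infinite cardinal $\kappa$ there is a $\kappa$-bounded regular
space with a discretely untouchable non-isolated point.
\end{theorem}

Their space is a dense subspace of the Cantor cube $2^\lambda$, where
$\lambda=(2^\kappa)^{++}+\omega_4$. It is built from a coloring
witnessing a relation $\Col(\lambda,\kappa)$, and the hard part, the
existence of that coloring, is quoted from \cite[III, \S4]{Sh}. Shelah
\cite{Sh2} later observed that an asymmetric coloring property suffices,
and proved coloring theorems that lower the weight to $\kappa^{+4}$, and
to $\kappa^{+3}$ for regular $\kappa$.

Section \ref{main} contains a complete proof of theorem \ref{tm:JS} that
uses no colorings, walks, stationary sets or $\Delta$-systems. As in
\cite{JS}, we add one point to the $\kappa$-closure of a subset of a
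Cantor cube. Our subset comes from the pointwise order on a product of
cardinals. The use of this order to obtain spaces without large discrete
subspaces is due to Todor\v{c}evi\'c \cite{T1}.

That example has large weight. For the reader who also wants the finer
conclusions of \cite{JS}, section \ref{small} gives a short
self-contained construction of dense examples in $2^\lambda$, for a
class of cardinals $\lambda$ that includes $(2^\kappa)^{++}+\omega_4$.
It also covers the statements of \cite{JS} that have
$\Col(\lambda,\kappa)$ as a hypothesis. The two sections are independent
of each other.

Throughout, $\kappa$ is an infinite cardinal. The
\emph{$\kappa$-closure} of a subset $F$ of a Cantor cube is
$$\cl_\kappa(F)=\bigcup\{\overline B: B\in[F]^{\le\kappa}\}.$$
Any $\kappa$ of its points lie in a single one of the compact sets
$\overline B$. Hence $\cl_\kappa(F)$ is $\kappa$-bounded, and it stays
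so when one point of the cube is added. We shall often use the fact that
if $y\in\overline B$ and $U$ is a neighbourhood of $y$, then
$y\in\overline{B\cap U}$.

\section{Main results}\label{main}

By recursion on $i<\kappa^+$ put
$$P_i=\prod_{j<i}\lambda_j\qquad\text{and}\qquad
\lambda_i=\bigl(2^{\kappa+|P_i|}\bigr)^+ .$$
Let $P=\prod_{i<\kappa^+}\lambda_i$, and order $P$ and each $P_i$
pointwise. For $g\in P$ define $x_g\in 2^P$ by
$$x_g(f)=1\iff f\le g .$$
Let $F=\{x_g:g\in P\}$ and $Y=\cl_\kappa(F)$.

\begin{lemma}\label{lm:diag}
For every discrete $D\subset Y$ there is $h\in P$ such that $y(h)=0$ for
all $y\in D$.
\end{lemma}

\begin{proof}
For $y\in D$ choose a finite set $s_y\subset P$ on which no other point
of $D$ agrees with $y$. Then choose $A_y\in[P]^{\le\kappa}$ such that
$y\in\overline{\{x_g:g\in A_y\}}$ and all these $x_g$ agree with $y$ on
$s_y$. Since $|s_y\times A_y|\le\kappa$, there is $i_y<\kappa^+$ such
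that
\begin{equation}\label{eq:level}
f\le g\iff f\res i_y\le g\res i_y
\qquad\text{for all $f\in s_y$ and $g\in A_y$.}
\end{equation}
Call the pair $\langle i_y,\{g\res i_y:g\in A_y\}\rangle$ the
\emph{type} of $y$, and let $R\subset D$ contain exactly one point of
each type that occurs.

For $j<\kappa^+$, at most $\kappa\cdot2^{|P_j|}<\lambda_j$ points
$z\in R$ have $i_z\le j$. As $\lambda_j>\kappa$ is regular, we can
choose $h(j)<\lambda_j$ so that
\begin{equation}\label{eq:h}
h(j)>f(j)\qquad\text{whenever $z\in R$, $i_z\le j$ and
$f\in s_z\cup A_z$.}
\end{equation}
This defines $h\in P$.

Suppose that $y\in D$ and $y(h)=1$. Let $z\in R$ have the same type as
$y$, and write $i=i_y=i_z$. Consider any $g\in A_y$ with $h\le g$, and
pick $g'\in A_z$ with $g'\res i=g\res i$. If $f\in s_z$, then
$f(j)<h(j)\le g(j)$ for all $j\ge i$ by \eqref{eq:h}. Together with
\eqref{eq:level} for $z$, this gives
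$$f\le g\iff f\res i\le g\res i\iff f\le g'\iff z(f)=1 .$$
So $x_g$ agrees with $z$ on $s_z$. Since $y(h)=1$, the point $y$ is in
the closure of these points $x_g$. Hence $y$ too agrees with $z$ on
$s_z$, which means that $y=z$. But \eqref{eq:h} gives $h\not\le g$ for
all $g\in A_z$, so $z(h)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:JS}]
Let $p\in2^P$ be constantly $1$. The subspace $X=Y\cup\{p\}$ of $2^P$ is
regular and $\kappa$-bounded. Lemma \ref{lm:diag} gives, for each
discrete $D\subset Y$, a neighbourhood $\{x:x(h)=1\}$ of $p$ that misses
$D$. In particular $p\notin Y$, and $p$ is discretely untouchable in
$X$. Finally, every finite subset of $P$ has an upper bound, so
$p\in\overline F$ and $p$ is not isolated.
\end{proof}

The same proof gives one more example. Take $\kappa=\omega$ and give
$F\cup\{p\}$ the topology generated by its $G_\delta$ sets. This is a
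regular $P$-space, and $p$ is still in the closure of $F$ because
countable subsets of $P$ are bounded. The proof of lemma \ref{lm:diag}
applies to any $D\subset F$ that is discrete in this topology, with
$s_y$ countable and $A_y=\{g\}$ for $y=x_g$. So $p$ is discretely
untouchable here as well. Spadaro and Szeptycki constructed such a
$P$-space from $2^\omega=\omega_1$ and $2^{\omega_1}=\omega_2$, and
asked for one in ZFC \cite[Question 1]{SS}.

\section{Examples of small weight}\label{small}

In this section $\lambda>\kappa^+$ is a regular cardinal. We write
$\Fn(I,2)$ for the set of finite partial functions from $I$ to $2$, and
$\supp(x)=\{\eta:x(\eta)=1\}$ for $x\in2^\lambda$. The following is a
form of the asymmetric property used in \cite{Sh2}.

\begin{definition}
A sequence $\langle x_\xi:\xi<\lambda\rangle$ in $2^\lambda$ with
$\supp(x_\xi)\subset\xi+1$ is \emph{$\kappa$-strong} if, whenever
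$s_\alpha\in\Fn(\lambda\setminus\alpha,2)$ and
$A_\alpha\in[\lambda\setminus\alpha]^{\le\kappa}$ for $\alpha<\lambda$,
there are $\alpha<\beta$ such that $s_\alpha\subset x_\xi$ for all
$\xi\in A_\beta$.
\end{definition}

The assumptions on $\langle s_\alpha,A_\alpha\rangle$ are preserved when
we pass to a subsequence of length $\lambda$ and renumber it.

The next proof uses Todor\v{c}evi\'c's walks \cite{T2}. Labelling the
terms of a walk, locating the largest label, and working above the
continuum are ideas from Shelah's coloring theorems \cite{Sh1,Sh}. The
dense set $Q$ below is a version of his coding of patterns by colors
\cite[III, 4.5]{Sh}. Selecting a term of the walk by a numerical
invariant is also a known device, see \cite{RT}. The simplification here
is that, after the largest label has been located, the invariant can be
just the remaining length.

\begin{theorem}\label{tm:walk}
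If $\lambda=\theta^+$, where $\theta>\kappa^+$ is regular and
$\theta\ge2^\omega$, then $2^\lambda$ contains a $\kappa$-strong
sequence.
\end{theorem}

\begin{proof}
Let $S=\{\delta<\lambda:\cf(\delta)=\theta\}$. For $0<\beta<\lambda$ fix
a cofinal set $C_\beta\subset\beta$ of order type at most $\theta$. The
\emph{walk} from $\beta$ to $\eta\le\beta$ is the finite sequence
defined by $w(\eta,\eta)=\emptyset$ and, for $\eta<\beta$, by
$w(\beta,\eta)=\langle\beta\rangle\cat
w(\min(C_\beta\setminus\eta),\eta)$. If $\delta\in S$ and
$\delta\le\beta$, then
\begin{equation}\label{eq:walk}
w(\beta,\eta)=w(\beta,\delta)\cat w(\delta,\eta)
\qquad\text{for all large enough $\eta<\delta$.}
\end{equation}
Indeed, for each term $\gamma$ of $w(\beta,\delta)$ the set
$C_\gamma\cap\delta$ has size less than $\theta$, and it suffices to
take $\eta$ above these finitely many sets.

By the Hewitt--Marczewski--Pondiczery theorem, $2^\lambda$ has a dense
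subset $Q$ of size at most $\theta$. By Ulam's theorem, $S$ splits into
$\theta$ stationary sets. So we can assign to each $\gamma<\lambda$ a
label $h(\gamma)<\kappa^+$ and a point $d_\gamma\in Q$ so that every
label and every point of $Q$ is used on a stationary subset of $S$. Put
$Z=\{0\}\cup\{m!+m:m<\omega\}$.

For $\eta\ge\xi$ let $x_\xi(\eta)=0$. For $\eta<\xi$, delete from
$w(\xi,\eta)$ everything before the first term of maximal label. If
$\langle\gamma_0,\dots,\gamma_{l-1}\rangle$ is what remains and
$z=\max(Z\cap l)$, let
$$x_\xi(\eta)=d_{\gamma_z}(\eta).$$

Now let $s_\alpha$ and $A_\alpha$ be given, and write
$a_\alpha=\dom(s_\alpha)$. Passing to a subsequence, we may assume that
a single $d\in Q$ extends all the $s_\alpha$.

\smallskip
\emph{Step 1: stabilizing.}
Say that $\alpha<\zeta$ has \emph{shape} $(n,b)\in\omega\times\omega$ at
$\zeta\in S$ if $a_\alpha\subset\zeta$ and, for every
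$\eta\in a_\alpha$, the walk
$w(\zeta,\eta)=\langle\gamma_0,\dots,\gamma_{l-1}\rangle$ satisfies
$$n<l\le n+b\qquad\text{and}\qquad d_{\gamma_n}=d .$$
Let $t(\zeta)$ be the set of shapes that occur at $\zeta$ for cofinally
many $\alpha<\zeta$. Since $\cf(\zeta)>\kappa^+$, each of them occurs
cofinally often with a fixed bound below $\kappa^+$ on the labels in the
walks $w(\zeta,\eta)$, $\eta\in a_\alpha$. As $t(\zeta)$ is countable,
one bound $\varepsilon(\zeta)<\kappa^+$ serves for all its members. We
take it so large that it also bounds the labels in the walks
$w(\xi,\zeta)$, $\xi\in A_\zeta$.

Stationarily many $\zeta\in S$ satisfy $d_\zeta=d$ and
$a_\alpha\subset\zeta$ for all $\alpha<\zeta$. For each such $\zeta$ we
have $(0,b)\in t(\zeta)$ for some $b$. Since
$2^\omega\cdot\kappa^+<\lambda$, there are a stationary $T\subset S$ and
$t,\varepsilon,b$ such that $(0,b)\in t$, and $t(\zeta)=t$ and
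$\varepsilon(\zeta)=\varepsilon$ for all $\zeta\in T$.

The set $G$ of limit points $\gamma\in S$ of $T$ with
$h(\gamma)>\varepsilon$ is unbounded in $\lambda$. Fix $\beta\in T$ that
is a limit point of $G$, and hence of $T$.

\smallskip
\emph{Step 2: lengthening the walks.}
Some $r\ge1$ is the length of $w(\beta,\zeta)$ for cofinally many
$\zeta\in T\cap\beta$. For each such $\zeta$, by \eqref{eq:walk}, every
large enough $\alpha<\zeta$ of shape $(n,b)$ at $\zeta$ has shape
$(n+r,b)$ at $\beta$. So $(n,b)\in t$ implies $(n+r,b)\in t(\beta)=t$.
Thus $(n,b)\in t$ for every multiple $n$ of $r$.

\smallskip
\emph{Step 3: choosing $\alpha$.}
By \eqref{eq:walk} and $\cf(\beta)>\kappa$, there is $\beta'<\beta$ such
that $w(\xi,\eta)=w(\xi,\beta)\cat w(\beta,\eta)$ whenever
$\xi\in A_\beta$ and $\beta'<\eta<\beta$. Pick $\gamma\in G$ with
$\beta'<\gamma<\beta$. Then pick $\zeta\in T$ with $\beta'<\zeta<\gamma$
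so large that $\gamma$ is a term of $w(\beta,\zeta)$. Let $q$ be the
number of terms of $w(\beta,\zeta)$ from its first term of maximal label
onwards, that term included.

Take a large $m\equiv q\pmod r$ and put $n=m!+m-q$. Then $n$ is a
multiple of $r$, we have $q+n\in Z$, and the next element of $Z$ exceeds
$q+n+b$. By step 2 there is $\alpha<\zeta$ of shape $(n,b)$ at $\zeta$
such that the walks $w(\zeta,\eta)$, $\eta\in a_\alpha$, have all labels
at most $\varepsilon$. By \eqref{eq:walk} we can take $\alpha$ so large
that
$$w(\xi,\eta)=w(\xi,\beta)\cat w(\beta,\zeta)\cat w(\zeta,\eta)
\qquad\text{for all $\xi\in A_\beta$ and $\eta\in a_\alpha$.}$$
The labels in the first and third parts are at most $\varepsilon$, while
$h(\gamma)>\varepsilon$ occurs in the second. So the deletion in the
definition of $x_\xi(\eta)$ leaves $q$ terms followed by
$w(\zeta,\eta)$. The remaining length $l$ satisfies $q+n<l\le q+n+b$,
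whence $z=q+n$. The selected term is therefore the term of index $n$ in
$w(\zeta,\eta)$, and $x_\xi(\eta)=d(\eta)=s_\alpha(\eta)$, as required.
\end{proof}

The passage to topology is the $\Delta$-system argument of
\cite[Theorem 2.4]{JS}, which we include for completeness. A space is
\emph{right separated} if it has a well-ordering whose initial segments
are open. Discrete spaces are right separated.

\begin{lemma}\label{lm:right}
Let $F=\{x_\xi:\xi<\lambda\}$ be the range of a $\kappa$-strong
sequence. If $R\subset\cl_\kappa(F)$ is right separated, then
$\bigcup\{\supp(y):y\in R\}$ is bounded in $\lambda$.
\end{lemma}

\begin{proof}
Suppose not. Each point of $\cl_\kappa(F)$ has bounded support. For
$\alpha<\lambda$ let $y_\alpha$ be the first point of $R$ whose support
is not contained in $\gamma_\alpha$, where the ordinals
$\gamma_\alpha<\lambda$ increase and $\gamma_\alpha$ contains the
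supports of the earlier points. The $y_\alpha$ increase in the
well-ordering of $R$, so there are finite $u_\alpha\subset y_\alpha$
with $u_\alpha\not\subset y_\beta$ for $\alpha<\beta$. Pick
$\eta_\alpha\in\supp(y_\alpha)\setminus\alpha$. By the $\Delta$-system
lemma we may assume that $u_\alpha=u\cup s_\alpha$, with $u$ fixed and
$s_\alpha\in\Fn(\lambda\setminus\alpha,2)$.

Choose $A_\alpha\in[\lambda]^{\le\kappa}$ with
$y_\alpha\in\overline{\{x_\xi:\xi\in A_\alpha\}}$ such that all these
$x_\xi$ extend $u$ and satisfy $x_\xi(\eta_\alpha)=1$. The last
condition gives $A_\alpha\subset\lambda\setminus\alpha$. So there are
$\alpha<\beta$ with $u_\alpha\subset x_\xi$ for all $\xi\in A_\beta$.
Then $u_\alpha\subset y_\beta$, a contradiction.
\end{proof}

To obtain density we use finite modifications, as in \cite{Sh2}.

\begin{corollary}\label{co:dense}
If $2^\lambda$ contains a $\kappa$-strong sequence, then it has a dense
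$\kappa$-bounded subspace with a discretely untouchable non-isolated
point.
\end{corollary}

\begin{proof}
List $\Fn(\lambda,2)$, with repetitions, as
$\langle e_\xi:\xi<\lambda\rangle$ with $\dom(e_\xi)\subset\xi$, and
change $x_\xi$ on $\dom(e_\xi)$ so that it extends $e_\xi$. The new
sequence has dense range $F$, and it is still $\kappa$-strong. Indeed,
given $s_\alpha$ and $A_\alpha$, put
$N_\beta=\bigcup_{\xi\in A_\beta}\dom(e_\xi)$. Fodor's lemma on the
ordinals of cofinality $\kappa^+$ gives $\gamma<\lambda$ and a
stationary $I\subset\lambda\setminus\gamma$ with
$N_\beta\cap\beta\subset\gamma$ for $\beta\in I$. Intersecting $I$ with
a club, we may assume that $\dom(s_\alpha)\subset\beta$ for
$\alpha<\beta$ in $I$. Then $\dom(s_\alpha)\cap N_\beta=\emptyset$ for
these pairs, so the property of the old sequence, applied along $I$,
gives what we need.

Let $p$ be constantly $1$. Then $p\in\overline F\setminus\cl_\kappa(F)$,
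and $p$ is discretely untouchable in $\cl_\kappa(F)\cup\{p\}$ by lemma
\ref{lm:right}.
\end{proof}

Theorem \ref{tm:walk} and corollary \ref{co:dense} give the quantitative
form of theorem \ref{tm:JS}.

\begin{corollary}\label{co:final}
If $\lambda=\theta^+$ for a regular $\theta\ge2^\omega+\kappa^{++}$,
then $2^\lambda$ has a dense $\kappa$-bounded subspace with a discretely
untouchable non-isolated point. In particular, this holds for
$\lambda=(2^\kappa)^{++}+\omega_4$ and for $\lambda=(2^\kappa)^{++}$.
\end{corollary}

When $2^\omega\le\kappa^{++}$ this gives weight $\kappa^{+3}$. We do not
recover the later bounds of \cite{Sh2} for arbitrary values of the
continuum.

We finish with the conditional statements of \cite{JS}. A coloring
$c:[\lambda]^2\to2$ witnesses $\Col(\lambda,\kappa)$ if the following
holds. Given $\rho<\kappa^+$, a map $H:\rho\times\rho\to2$, and pairwise
disjoint sets $B_\alpha=\{b_{\alpha,i}:i<\rho\}\subset\lambda$ for
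$\alpha<\lambda$, each enumerated increasingly, there are $\alpha<\beta$
with $c(b_{\alpha,i},b_{\beta,j})=H(i,j)$ for all $i,j<\rho$. Let
$c_\xi(\eta)$ be $c(\eta,\xi)$, $1$ or $0$ according as $\eta<\xi$,
$\eta=\xi$ or $\eta>\xi$.

\begin{proposition}
If $c$ witnesses $\Col(\lambda,\kappa)$, then
$\langle c_\xi:\xi<\lambda\rangle$ is $\kappa$-strong.
\end{proposition}

\begin{proof}
Put $B_\alpha=\dom(s_\alpha)\cup A_\alpha$. Passing to a subsequence, we
may assume that $B_\alpha$ lies entirely below $B_\beta$ for
$\alpha<\beta$, that all $B_\alpha$ have the same order type $\rho$, and
that all $s_\alpha$ correspond to the same $s\in\Fn(\rho,2)$ under the
increasing enumerations. Now use any $H$ with $H(i,j)=s(i)$ for
$i\in\dom(s)$.
\end{proof}

So lemma \ref{lm:right} and corollary \ref{co:dense} contain
\cite[Theorem 2.4 and Corollary 2.5]{JS} for every regular
$\lambda>\kappa^+$. The relation $\Col(\lambda,\kappa)$ itself is
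neither proved nor needed for theorem \ref{tm:JS} or corollary
\ref{co:final}.

\end{document}
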